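# String Inspired Neutrino Mass Models without the Dominance Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the orders of magnitude of the see-saw masses for any number $N$ of right-handed neutrinos, arbitrary couplings and independent Majorana phases. A generalised dominance condition turns out to be necessary and sufficient for a natural hierarchy. We then show that dominance arises by itself when the heavy masses follow a power law of index $\alpha<2$, with a probability bounded below independently of $N$. At large $N$, sequential dominance and anarchy are the two ends of a one-parameter family of limits, and for Gaussian couplings there are no others. We apply this to a string inspired SUSY Pati-Salam model.

## 1 Introduction

Global fits including JUNO prefer the normal mass ordering, with $\sin^2\theta_{12}\approx0.304$, $\sin^2\theta_{13}\approx0.0224$ and nearly maximal $\theta_{23}$ [1]. Labelling the masses $m_1\le m_2\le m_3$, they give

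$$R\equiv\frac{m_2^2-m_1^2}{m_3^2-m_1^2}\approx0.03 .\tag{1}$$

For a hierarchical spectrum this means $m_2/m_3\approx0.17$. The entries of the 23 block of the Majorana matrix are then comparable, and yet

$$|m_{22}m_{33}-m_{23}^2|\ll m_3^2 .\tag{2}$$

King [2] obtains Eq. 2 by assuming that one of three right-handed neutrinos dominates the see-saw. He arranges this in a Pati-Salam model through a choice of operators. Two questions remain. Is dominance necessary? And why should it hold in string vacua, which can contain $N\sim100$ right-handed neutrinos [3]?

Section 2 answers the first question. Section 3 gives a statistical answer to the second, and Section 4 gives a model. We work at tree level throughout.

## 2 The see-saw mechanism without assuming dominance

In the basis of diagonal heavy masses $M_j$, let $g_j\in\mathbb C^3$ be the columns of $m_{LR}$. The see-saw formula [4] is

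$$m=\sum_{j=1}^N\frac{g_jg_j^T}{M_j}=\sum_j\zeta_j\,v_jv_j^T,\qquad v_j=\frac{g_j}{\sqrt{|M_j|}},\quad|\zeta_j|=1 .\tag{3}$$

We call $w_j=|v_j|^2$ the strength of the $j$th neutrino. We take the phases $\zeta_j$ to be independent and uniform. This is our definition of the absence of tuning, and it excludes cancellations enforced by a symmetry, as in pseudo-Dirac pairs. The operator and Frobenius norms are written $\|\cdot\|$ and $\|\cdot\|_F$.

Single right-handed neutrino dominance (SRHND) and its sequential form were introduced in [5]. Higher order corrections and exactly solvable two-neutrino cases followed in [6]. Other routes to Eq. 2, including nearly parallel Dirac columns, were identified in [7]. Dominance has since been obtained from an assumed hierarchy of instanton actions [8] and from flavour deconstruction [9]. We now treat all couplings at once.

Let $\vartheta_{ij}$ be the angle between the complex lines of $v_i$ and $v_j$, and define

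$$Z_1^2=\sum_iw_i^2,\qquad Z_2^2=\sum_{i<j}w_i^2w_j^2\sin^4\vartheta_{ij},\qquad Z_3^2=\sum_{i<j<l}|\det(v_i,v_j,v_l)|^4 .\tag{4}$$

**Result 1.** *Put $\Pi_1=m_3$, $\Pi_2=m_3m_2$ and $\Pi_3=m_3m_2m_1$. There is a universal constant $c$ such that, for every $N$, all couplings, $k=1,2,3$ and $0<t<1$,*

$$P\big(tZ_k\le\Pi_k\le Z_k/t\big)\ge1-c\,t^{1/4}.\tag{5}$$

Thus $m_3\sim Z_1$, $m_2\sim Z_2/Z_1$ and $m_1\sim Z_3/Z_2$. Under sequential dominance one term of each sum survives, and these become the leading order formulas of [2,5]. Eq. 5 is a statement about orders of magnitude, and we have not optimised it.

*Proof.* By the Cauchy-Binet formula, the matrix of $k\times k$ minors of $m$ is $\sum_{|I|=k}\zeta_Iv_Iv_I^T$. Here $\zeta_I=\prod_{i\in I}\zeta_i$ and $v_I=\wedge_{i\in I}v_i$. Its operator norm is $\Pi_k$, which is within a factor $\sqrt3$ of its Frobenius norm. Its mean square Frobenius norm is $Z_k^2$, so Markov's inequality controls the upper tail.

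The lower tail follows by taking $q=1/4$ in a Khinchin-type inequality (compare [10]). If $X=\sum_{|I|=k}\zeta_Ia_I$ has coefficients in a Hilbert space and $\sigma^2=\sum|a_I|^2$, then

$$\mathbb E|X|^{-q}\le c_{k,q}\,\sigma^{-q},\qquad0<q<1/k .\tag{6}$$

We prove this in three steps, with $\sigma=1$.

First let $k=1$, with scalar coefficients. If some $|a_j|^2\ge1/8$, averaging over $\zeta_j$ alone gives $P(|X|\le t)\le\sqrt8\,t$. Otherwise we use $|J_0(x)|\le(1+x^2)^{-1/4}$. This follows from $0<J_0\le e^{-x^2/4}$ for $x\le1$ and $|J_0|\le\sqrt{2/\pi x}$ for $x\ge1$. By concavity of the logarithm, the characteristic function $\prod_jJ_0(|a_j|p)$ has modulus at most $(1+p^2/8)^{-2}$. The density of $X$ is then at most $2/\pi$, and again $P(|X|\le t)\le\sqrt8\,t$. This gives Eq. 6.

Next let $k=1$, with vector coefficients, and let $\gamma$ be a standard complex Gaussian vector. Apply the scalar case to $\gamma^\dagger X$ and average over $\gamma$. The left side becomes $\Gamma(1-q/2)\,\mathbb E|X|^{-q}$. On the right, convexity gives $\mathbb E(\sum_j|\gamma^\dagger a_j|^2)^{-q/2}\le\Gamma(1-q/2)$.

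Finally we induct on $k$. Averaging over all index sets $J$ shows that, for some $J$, the terms with exactly one index in $J$ carry at least a fraction $k2^{-k}$ of $\sigma^2$. Call their sum $X_1$. Multiplying all phases in $J$ by one more uniform phase $\zeta$ leaves the law of $X$ unchanged. The component of $X$ along $X_1$ is then a polynomial $b\prod_i(\zeta-z_i)$ of degree at most $k$, with linear coefficient $|X_1|$. Now

$$|X_1|\le2^k|b|\prod_i\max(1,|z_i|),\qquad|\zeta-z|\ge\tfrac12\max(1,|z|)\,|\zeta-e^{i\arg z}| .$$

Since $kq<1$, Hölder's inequality gives $\mathbb E_\zeta|X|^{-q}\le c|X_1|^{-q}$. Apply the case $k=1$ to the phases in $J$, and then the case $k-1$ to the vector of their coefficients. ∎

To interpret Eq. 5, define the dominance parameter $D$ by

$$D^2=\min_l\frac{\sum_jw_j^2\sin^4\vartheta_{jl}}{\sum_jw_j^2}.\tag{7}$$

From Eq. 4 and $\sin\vartheta_{ij}\le\sin\vartheta_{il}+\sin\vartheta_{jl}$ we find $D/\sqrt2\le Z_2/Z_1^2\le\sqrt8\,D$. Hence $m_2/m_3\sim D$. More precisely, **along any sequence of models, $m_2/m_3\to0$ with non-vanishing probability if and only if $D\to0$.**

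If the angles $\vartheta_{ij}$ are bounded away from zero, $D\to0$ is exactly SRHND. The only alternative is that several neutrinos dominate together along one flavour direction.

In both cases the atmospheric angle is fixed. Let $l$ attain the minimum in Eq. 7, write $g_l=(d,e,f)$, and let $P_\perp$ project orthogonally to $g_l$. The heaviest eigenvector $U_3$ satisfies $m_3|P_\perp U_3|\le\|P_\perp m\|$. The Cauchy-Schwarz inequality gives $\mathbb E\|P_\perp m\|_F^2\le DZ_1^2$. So $U_3$ aligns with $g_l$ as $D\to0$, and the relation $\tan\theta_{23}\approx|e/f|$ of [5] holds for every natural hierarchy.

## 3 The see-saw mechanism with many right-handed neutrinos

Random mass matrices were proposed under the name of anarchy in [11]. Distributions peaked at small masses were motivated from the string landscape in [12]. Large $N$ was studied numerically in [13,14], where the hierarchy was found to be washed out. Ref. [14] also remarked that the lightest singlets should control the sum in Eq. 3.

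We now find when the washout occurs. The underlying phenomenon, that a heavy-tailed sum is governed by its largest terms, is classical [15]. It is familiar in physics as the freezing of the random energy model [16].

We assume that the pairs $(g_j,M_j)$ are independent copies of $(g,M)$, and that:

- $g$, $|M|$ and $\arg M$ are independent, with $\arg M$ uniform;
- $g$ has a density on $\mathbb C^3$, and $\mathbb E|g|^4<\infty$;
- $G(x)=P(|M|\le x)$ is continuous, with $G(0)=0$.

Any flavour structure is allowed in $g$, and no neutrino is singled out. We say that $G$ has index $\alpha$ if $G(\lambda x)/G(x)\to\lambda^\alpha$ as $x\to0$ for all $\lambda>0$.

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit rate Poisson process. We use the fact that $N$ ordered uniform variables have the law of $\Gamma_j/\Gamma_{N+1}$.

**Result 2.** *Suppose that $G(x)/x^\alpha$ is non-increasing for some $0<\alpha<2$, as for $G=(x/M_0)^\alpha$ on $[0,M_0]$. Then for every $N\ge2$ and $0<r\le1$,*

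$$P\Big(\frac{m_2}{m_3}\le r\Big)\ge s_\alpha\Big(\frac r{1+r}\Big)^\alpha,\qquad s_\alpha=\frac{\sin(\pi\alpha/2)}{\pi\alpha/2}.\tag{8}$$

*Proof.* Order the strengths as $w_1>w_2>\dots$, and let $B$ be the sum of all terms in Eq. 3 except the strongest. Put $\eta=r/(1+r)$ and $a=\alpha/2$. Weyl's inequalities give $m_2\le\|B\|$ and $m_3\ge w_1-\|B\|$. So the SRHND condition $\|B\|_F\le\eta w_1$ implies $m_2/m_3\le r$.

The tail $T(x)=P(w>x)=\mathbb E\,G(|g|^2/x)$ is such that $x^\alpha T(x)$ is non-decreasing. Given the other terms, $w_1$ therefore exceeds any $y\ge w_2$ with probability $T(y)/T(w_2)\ge(w_2/y)^\alpha$. Hence SRHND has probability at least

$$\mathbb E\min(1,\eta^\alpha\xi^{-a}),\qquad\xi=\|B\|_F^2/w_2^2 .$$

The phase average of $\xi$ is $Q=\sum_{j\ge2}w_j^2/w_2^2\ge1$. The tangent to $\eta^\alpha\xi^{-a}$ at $\xi=Q$ lies below that curve. It also lies below 1, since its value at $\xi=0$ is at most $(1+a)4^{-a}\le1$. The probability is thus at least $\eta^\alpha\,\mathbb EQ^{-a}$.

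From $T(w_j)=\Gamma_j/\Gamma_{N+1}$ and monotonicity, $w_j/w_2\le(\Gamma_2/\Gamma_j)^{1/\alpha}$. Therefore

$$\mathbb EQ^{-a}\ge\mathbb E\,\Gamma_2^{-1}\Big(\sum_{j\ge2}\Gamma_j^{-1/a}\Big)^{-a}=\mathbb E\Big(\sum_{j\ge1}\Gamma_j^{-1/a}\Big)^{-a}.$$

The equality holds because the weight $1/\Gamma_2$ turns the density $te^{-t}$ of $\Gamma_2$ into that of $\Gamma_1$. The last sum has Laplace transform $\exp[-\Gamma(1-a)\lambda^a]$, so

$$\mathbb E\Big(\sum_j\Gamma_j^{-1/a}\Big)^{-a}=\int_0^\infty\frac{\lambda^{a-1}}{\Gamma(a)}e^{-\Gamma(1-a)\lambda^a}d\lambda=\frac1{\Gamma(1+a)\Gamma(1-a)}=s_\alpha .\tag{9}$$

This proves Eq. 8. ∎

The bound vanishes at $\alpha=2$. The next result shows that this is a real transition.

**Result 3.** *As $N\to\infty$, the shape $m/\|m\|$ converges in law in the following cases.*

*(i) Sequential dominance. If $G$ has index 0, then $m_2/m_3\to0$ and $m_1/m_2\to0$. The eigenvectors, heaviest first, are the Gram-Schmidt vectors of three independent copies of $g$.*

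*(ii) If $G$ has index $0<\alpha<2$, the limit is the shape of the stable random matrix*

$$m_\alpha=\sum_{j\ge1}\Gamma_j^{-1/\alpha}\zeta_jg_jg_j^T.\tag{10}$$

*(iii) Anarchy. If $\max_j|M_j|^{-2}/\sum_j|M_j|^{-2}\to0$ in probability, the limit is the shape of a centred Gaussian matrix with the covariance of $\zeta gg^T$.*

*Conversely, if the components of $g$ are independent centred complex Gaussians, the shape converges only in these cases.*

Case (iii) includes $\mathbb E|M|^{-2}<\infty$ and the marginal index $\alpha=2$ [17].

*Proof.* Case (iii) is the Lindeberg central limit theorem, applied at fixed $|M_j|$.

For (i) and (ii) we follow [15]. Order the masses so that $G(|M_j|)=\Gamma_j/\Gamma_{N+1}$. For $k<j$, the ratio $|M_k/M_j|$ tends to $(\Gamma_k/\Gamma_j)^{1/\alpha}$, or to zero if $\alpha=0$.

Fix $\beta\in(\alpha,2)$. Potter's bound [17] states that $G(y)/G(x)\le2(y/x)^\beta$ for $x\le y\le x_0$, with $x_0$ small. It gives the square summable bound $|M_k/M_j|\le(2\Gamma_k/\Gamma_j)^{1/\beta}$ when $|M_j|\le x_0$. The remaining terms contribute $O(N^{1-2/\beta})$ to $\sum_j|M_k/M_j|^2$. So the ratios converge in $\ell^2$. The matrices $\zeta_jg_jg_j^T$ are independent and centred with finite variance, and (ii) follows.

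For $\alpha=0$ we obtain $m=\sum_{j\le3}g_jg_j^T/M_j+o(1/|M_3|)$, with $|M_1|\ll|M_2|\ll|M_3|$. Each Cauchy-Binet sum reduces to its first term, which gives (i).

For the converse, scale the components of $g$ to unit variance. The square of a standard complex Gaussian has characteristic function $(1+|p|^2)^{-1/2}$. So has $\sqrt2\,xz$, where $x$ and $z$ are independent standard real and complex Gaussians. Hence, in law,

$$\Big|\frac{m_{22}}{m_{33}}\Big|^2=\frac A{A'}\,\frac{|z|^2}{|z'|^2},\qquad A=\sum_j\frac{x_j^2}{|M_j|^2},\quad A'=\sum_j\frac{x_j'^2}{|M_j|^2}.$$

After division by $\sum_j|M_j|^{-2}$, the variables $A$, $A'$ and $\|m\|^2$ have bounded means. By convexity the first two also have bounded moments of order $-1/4$. A limiting shape therefore has $m_{22},m_{33}\ne0$ almost surely, and the ratio above converges in law.

The characteristic function $\pi p/\sinh\pi p$ of $\ln|z/z'|^2$ has no zeros. So $A/A'$ converges in law, and so does

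$$\frac{A-A'}{A+A'}=\frac{\sum_jY_j\cos\psi_j}{\sum_jY_j},\qquad Y_j=\frac{x_j^2+x_j'^2}{|M_j|^2},\tag{11}$$

where the $\psi_j$ are uniform and independent of the $Y_j$.

We now use a theorem of Mason and Zinn [18]. Let $X_j$ and $Y_j\ge0$ be independent i.i.d. sequences, with $X$ non-degenerate and $\mathbb E|X|^p<\infty$ for some $p>2$. Then $\sum X_jY_j/\sum Y_j$ has a non-degenerate limit law if and only if $P(Y>y)$ varies regularly at infinity with index $-a$, where $0\le a<1$.

Here $P(Y>y)=\mathbb Ee^{-y|M|^2/2}$. If the limit of Eq. 11 is non-degenerate, Karamata's Tauberian theorem [17] shows that $G$ has index $2a$. This is case (i) or (ii).

If the limit is degenerate, the variance $\frac12\mathbb E[\sum Y_j^2/(\sum Y_j)^2]$ tends to zero, so $\max Y_j/\sum Y_j\to0$. The ratio $\sum Y_j/\sum|M_j|^{-2}$ has mean 2, and $x_j^2+x_j'^2$ for the lightest neutrino has a fixed law. Case (iii) follows. ∎

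For flavour-blind Gaussian couplings, case (iii) is the Majorana anarchy ensemble of [11]. Its squared masses have density proportional to $e^{-\sum m_i^2}\prod_{i<j}|m_i^2-m_j^2|$. The gaps $u=m_2^2-m_1^2$ and $v=m_3^2-m_2^2$ then have density proportional to $uv(u+v)e^{-2u-v}$. Integrating gives

$$P(R\le\rho)=\frac{16\rho^2}{(1+\rho)^4},\tag{12}$$

which is 1.3% at $\rho=0.03$. The same density gives $P(m_2/m_3\le r)=O(r^6)$.

In case (ii) the exponent 6 is replaced by $\alpha$, so the power in Eq. 8 is optimal. To state this, absorb $|g_j|^2$ into the Poisson points. Up to scale, Eq. 10 becomes $\sum_j\Gamma_j^{-1/\alpha}\zeta_ju_ju_j^T$, where $u$ is the direction of $g$, drawn with weight $|g|^{2\alpha}$. Put $\lambda(u)=\mathbb E_{u'}\sin^{2\alpha}\vartheta(u,u')$ and $\kappa=\mathbb E[1/\lambda(u)]$.

**Result 4.** *For $m_\alpha$ with $0<\alpha<2$,*

$$\lim_{r\to0}r^{-\alpha}P\Big(\frac{m_2}{m_3}\le r\Big)=C,\qquad s_\alpha\kappa\le C\le\kappa .\tag{13}$$

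*Conditionally on $m_2/m_3\le r$, as $r\to0$, the ratio $w_2/w_1$ of the two largest strengths tends to zero. The ratio $m_1/m_2$ tends in law to a strictly positive variable.*

For flavour-blind couplings $\sin^2\vartheta$ has density $2x$ on $[0,1]$, so $\kappa=1+\alpha/2$. At $\alpha=1/2$, for example, $1.12\le C\le1.25$.

*Proof.* Let $B_w$ be the sum of the terms with strength below $w$. Conditioning on the largest strength gives

$$P(m_2\le rm_3)=\int_0^\infty\alpha w^{-1-\alpha}e^{-w^{-\alpha}}\,p_r(w)\,dw,\tag{14}$$

where $p_r(w)$ is the probability of the same event for $B_w+w\zeta uu^T$.

We first bound accidental cancellations. By Campbell's formula, the full sum has characteristic function $\exp(-c\,\mathbb E|u^TKu|^\alpha)$ at a symmetric matrix $K$. This is at most $e^{-c'\|K\|^\alpha}$, because $u$ has a density. Removing the strengths above 1 changes the exponent by at most 2 and makes it smooth, with polynomially bounded derivatives. So $B_1$ has a smooth, rapidly decreasing density.

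Consider a complex line of matrices $B+t\mathbf 1$. If $m_2\le\delta$ at both $t$ and $t'$, then $(t-t')\mathbf 1$ is within $2\delta$ of a matrix of rank at most two. This forces $|t-t'|\le2\delta$. Integrating the density of $B_1$ along such lines gives

$$P\big(m_2(B_1+H)\le\delta\big)\le c\,\delta^2\quad\text{for every fixed symmetric }H.$$

For $w\ge1$, each cumulant of $B_w/w$ is bounded uniformly in $w$, and hence so is each moment. With $y=rw\le1$, it follows for any $n$ and $L\ge1$ that

$$p_r(w)\le P(m_2\le yL)+P(m_3>Lw)\le c\,y^2L^2+c_nL^{-n}.$$

Taking $L$ to be a small negative power of $y$ gives $p_r(w)\le c\,y^\beta$ for some $\beta\in(\alpha,2)$. The same argument applied to $B_1$ shows that the range $w\le1$ contributes $O(r^\beta)$ to Eq. 14.

Now substitute $w=y/r$ and let $r\to0$ at fixed $y$. Then $m_3/w\to1$ and $w_2/w_1\to0$. The two lighter masses tend to the singular values of $m_\perp$, the projection orthogonal to $u$ of an independent copy of the full sum. Dominated convergence gives

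$$C=\int_0^\infty\alpha y^{-1-\alpha}P(\|m_\perp\|\le y)\,dy=\mathbb E\|m_\perp\|^{-\alpha}.$$

Inserting a bounded continuous function of $w_2/w_1$ and $m_1/m_2$ proves the conditional statements, since $m_\perp$ has rank two almost surely.

It remains to bound $C$. Projection multiplies each strength by $\sin^2\vartheta$. So $m_\perp=\lambda(u)^{1/\alpha}X$ in law, where $X$ again has strengths $\Gamma_j^{-1/\alpha}$. Jensen's inequality for the phase average of $\|X\|_F^2$, together with Eq. 9, gives $\mathbb E\|X\|^{-\alpha}\ge s_\alpha$.

For the upper bound, let $X'$ be an independent copy of $X$. Then $X+\tau^{1/\alpha}X'$ has the law of $(1+\tau)^{1/\alpha}X$. By subharmonicity, the average of $\ln\|A+\zeta B\|$ over $\zeta$ is at least $\ln\|B\|$. Apply this to the overall phase of $X$ or to the phase of the strongest term of $\tau^{1/\alpha}X'$, whichever has the larger norm. Subtracting the finite quantity $\mathbb E\ln\|X\|$ gives

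$$\ln(1+\tau)\ge\mathbb E\ln^+\!\big(\tau\|X\|^{-\alpha}/\Gamma_1'\big).$$

We have $\mathbb E\ln^+(x/\Gamma_1')\sim x$ as $x\to0$. Dividing by $\tau$ and using Fatou's lemma gives $\mathbb E\|X\|^{-\alpha}\le1$. ∎

A strong hierarchy in this phase is therefore almost always due to SRHND. For $\alpha>0$ the dominance is not sequential: $m_1$ stays of order $m_2$, in contrast to the spectrum of [2].

## 4 A String Inspired Supersymmetric Pati-Salam Model with Many Singlets

We start from the $SU(4)\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{\rm Family}$ model of [2], based on [19]. Its fields are

$$F_i\sim(4,2,1),\quad F^c_i,\bar H\sim(\bar4,1,2),\quad H\sim(4,1,2),\quad h\sim(1,2,2).$$

The $F_i$ have family charges $q_i=(1,0,0)$, and the flavon has $\langle\theta\rangle/M_s=\epsilon\approx0.22$. We leave the charged fermion operators unchanged.

We add three singlets $\Phi_i$, which pair with the $\nu^c_i$ as in [20], and $N$ pairs of singlets $(S_j,\phi_j)$. Each pair is assumed to be localised at its own point on the Pati-Salam branes, away from the $\Phi_i$. We impose matter parity, with $F,F^c,\Phi,S$ odd. We also impose a $U(1)$ under which $F,\Phi$ have charge $1$, $F^c,S$ have charge $-1$, and $\phi$ has charge $2/n$. The new superpotential terms are

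$$W=\lambda_{ik}F^c_iH\Phi_k+\sum_j\left[y_{ij}\Big(\frac\theta{M_s}\Big)^{q_i}\frac{F_ih\bar H}{M_s}S_j+\frac{\phi_j^n}{2M_s^{n-1}}S_j^2\right].\tag{15}$$

Holomorphy forbids operators bilinear in $FF$, $F\Phi$ or $\Phi\Phi$. Locality forbids $\Phi S_j$, and $S_jS_k$ for $j\neq k$. For invertible $\lambda$, the equations of motion of the $\Phi_k$ then set $\nu^c_i=0$. The allowed $F^cF^c$ and $F^cS$ operators therefore drop out. Integrating out the $S_j$ leaves Eq. 3, up to a sign, with

$$g_{ij}=y_{ij}\,\epsilon^{q_i}\,v_u\frac{\langle\bar H\rangle}{M_s},\qquad M_j=\frac{\langle\phi_j\rangle^n}{M_s^{n-1}} .$$

Since $\langle\bar H\rangle$ points in the neutrino direction, these couplings give no quark masses. The neutrino sector needs no special choice of Clebsch factors.

Take the $y_{ij}$ to be independent standard complex Gaussians. Take the moduli $\langle\phi_j\rangle$ to be independent and uniform in a disc. Then $G(x)=(x/M_0)^\alpha$, with

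$$\alpha=2/n .\tag{16}$$

A renormalisable Majorana mass, $n=1$, is exactly marginal and leads to anarchy as $N\to\infty$. Every non-renormalisable one, $n\ge2$, lies in the dominance phase. Since $R\le(m_2/m_3)^2$, Eq. 8 gives the following bounds for every $N\ge2$ and every $\epsilon>0$:

| $n$ | $\alpha$ | $P(R\le0.03)$ |
|---|---|---|
| 2 | 1 | at least 9% |
| 3 | 2/3 | at least 23% |
| 4 | 1/2 | at least 34% |

The couplings are invariant in law under $U(2)$ rotations of the second and third families. Neglecting charged lepton rotations, $\sin^2\theta_{23}$ is therefore uniform on $[0,1]$ and independent of the masses, for all $N$ and $n$. The hierarchy does not suppress the atmospheric angle.

The other two angles can be found in closed form in the sequential limit of Result 3(i), which is approached at large $n$. Put $x=|U_{e3}|^2$ and $y=1-|U_{e1}|^2$. For $\epsilon=1$ they have the Haar density 2 on $0<x<y<1$. Rescaling the electron row by $\epsilon$ multiplies both $x/(1-x)$ and $y/(1-y)$ by $\epsilon^2$. Their joint density becomes

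$$\frac{2\epsilon^4}{[\epsilon^2+(1-\epsilon^2)x]^2\,[\epsilon^2+(1-\epsilon^2)y]^2}.\tag{17}$$

The median reactor angle satisfies $\tan^2\theta_{13}=(\sqrt2-1)\epsilon^2$. For $\epsilon=0.22$ this is $8.1^\circ$, against the measured $8.6^\circ$. A value of $y$ above the measured 0.32 has probability 18%. Charged lepton rotations of order $\epsilon$ would shift these two numbers, but not the mass ratios.

Like that of [2], the model is only string inspired. We have not derived the locality or the distribution of the $\langle\phi_j\rangle$ from a compactification. Given these assumptions, which treat all singlets alike, no inequality between the see-saw contributions has to be imposed.
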